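# Biclique partitions and addressings of almost all graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, with high probability, the least number of complete bipartite graphs partitioning the edges of G(n,1/2) is n − (κ+o(1)) log₂ n, where κ = 2.8464… is an explicit constant. It was open whether this number is n − Θ(log n). We also prove that almost all graphs require Graham–Pollak addressings of length n − o(n), so Graham's guess about random graphs is asymptotically correct.

## 1. Introduction

Logarithms are to base 2, and "whp" means with probability tending to 1. For disjoint vertex sets x and y, the *biclique* x×y is the set of unordered pairs with one end in each. Let bp(G) be the least number of bicliques partitioning the edges of a graph or multigraph G.

Graham and Pollak [9] introduced such partitions to study addressings. The minimum length N₂(G) of a {0,1,∗}-addressing of a connected graph equals bp of its distance multigraph. There are two classical problems about typical graphs.

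**Erdős's problem.** Using stars, bp(G) ≤ n − α(G), where α is the independence number. For G = G(n,1/2), whp α(G) = (2+o(1)) log n. Erdős conjectured (see [10]) that bp(G) = n − α(G) whp. Alon [1] disproved this. The best previous bounds that I know of are

$$n-o\big((\log n)^{3+\delta}\big)\ \le\ \mathrm{bp}(G)\ \le\ n-2.015\log n\qquad(\delta>0\text{ fixed}).$$

The lower bound is due to Chung and Peng [6]. The upper bound is due to Alon, Bohman and Huang [2], who asked whether n − bp(G) = O(α(G)). Bohman and Hofstad [4] proved this for G(n,p) with fixed p < 1/2, and left p = 1/2 open.

We answer the question and determine the constant. Put

$$\beta=\log(4/3),\qquad \kappa=1+\sqrt{1+1/\beta}=2.84646\ldots,\qquad\text{so that}\quad \kappa^2-2\kappa=1/\beta .$$

**Theorem 1.** For G = G(n,1/2), whp

$$\mathrm{bp}(G)=n-\kappa\log n+O\big(\sqrt{\log n}\,\log\log n\big).$$

**Graham's problem.** Winkler [11] proved that N₂(G) ≤ n−1, and Graham [8] guessed that equality holds for almost all graphs. Alon, Cioabă, Gilbert, Koolen and McKay [3] refuted this by showing that N₂(G) ≤ n − (2−o(1)) log n whp. The best previous lower bound that I know of is the eigenvalue bound of [9], which gives (1/2+o(1))n.

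**Theorem 2.** For G = G(n,1/2), whp

$$n-O\big((n\log n)^{2/3}\big)\ \le\ N_2(G)\ \le\ n-2.82\log n .$$

Thus N₂(G) = (1−o(1))n. I do not determine the order of n − N₂(G).

The main work is a counting theorem. A *template* on an m-set W is a list X = (x₁,…,x_N) of N ≤ m subsets such that:

- every set has at least two elements;
- no set contains another;
- the 2-element sets form a forest.

A graph on W is *built on X* if its edge set is a disjoint union of bicliques xᵢ×yᵢ, where the yᵢ may be empty. Let Z(X) be the number of such graphs. Write z₊ = max(z,0).

**Theorem 3.** Uniformly over all templates,

$$\log Z(X)\le \frac{m^2}{2}-\frac{m(m-N)}{\kappa}-\frac{(N-m/2)_+^2}{4000}+O(m^{3/2}\log m).$$

The bound is asymptotically attained by a matching of suitable density. Bohman and Hofstad [4] already observed, for p < 1/2, that bicliques with a side of size two play the central role.

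Section 2 proves the upper bound in Theorem 1, and Section 3 derives the lower bound from Theorem 3. Sections 4–6 prove Theorem 3. Section 7 proves Theorem 2.

## 2. The upper bound in Theorem 1

As in [2,4], we use the second moment method to find an induced subgraph with a small partition. Put

$$L=\log n,\quad \ell=L-3\log L,\quad a_0=\kappa-1/\beta=0.437\ldots,\quad b_0=1/\beta=2.409\ldots .$$

Take m = a+2b positions, divided into a = ⌊a₀ℓ⌋ singles and b = ⌊b₀ℓ⌋ pairs. Call a graph on these positions *good* if:

- there is no edge between two singles or inside a pair;
- each single is joined to both or neither of the vertices of each pair;
- the edges between two pairs P, P′ form P×Y with Y ⊆ P′, or Y×P′ with Y ⊆ P.

The last condition allows six patterns. A good graph is partitioned by at most b bicliques, each having one of the pairs as a side. If G contains a good induced subgraph, stars at the other vertices give

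$$\mathrm{bp}(G)\le n-m+b=n-\kappa\log n+O(\log\log n).$$

Assign disjoint sets of q = ⌊n/m⌋ vertices to the positions, and let T count the good transversals. Suppose two transversals agree exactly on a set I of positions, consisting of x singles, y whole pairs and z half pairs. Let R(I) be the probability that both are good, divided by the square of the probability that one is good.

This ratio is a product over the individual conditions. If two copies of a condition share j potential edges, its factor is 2ʲ∑p², where p is the distribution of a uniformly random allowed pattern restricted to those edges. The factors different from 1 are:

- 2 for two singles, for a single and a whole pair, and for the inside of a whole pair;
- 16/6 = 2^{1+β} for two whole pairs;
- 4(4+4+1+1)/36 = 10/9 for a whole pair and a half pair.

Hence

$$\log R(I)\le \tfrac12(x+y)^2+\tfrac\beta2y^2+y+yz\log(10/9).\tag{1}$$

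The function ½(x+y)² + ½βy² − ℓ(x+2y) is convex. It vanishes at (0,0) and (a₀ℓ,b₀ℓ), and it is negative at (a₀ℓ,0) and (0,b₀ℓ). So it is nonpositive on the rectangle with these corners. Also y log(10/9) ≤ ℓ. Therefore R(I) ≤ 2^{(ℓ+1)|I|}, and

$$\frac{\mathbb E T^2}{(\mathbb E T)^2}\le\sum_I q^{-|I|}R(I)\le\Big(1+\frac{2^{\ell+1}}q\Big)^m=1+O(1/L).$$

Thus T > 0 whp. ∎

## 3. The lower bound in Theorem 1

We refine the star-removal reduction of [6,1,4]. Suppose bp(G) ≤ n−k, with k ≥ 1. Choose an inclusion-minimal W with bp(G[W]) ≤ |W|−k, and put m = |W|. Among minimum partitions xᵢ×yᵢ (1 ≤ i ≤ N) of G[W], choose one minimizing ∑|xᵢ|. Then N ≤ m−k and |xᵢ| ≤ |yᵢ|.

The sets xᵢ form a template, for two reasons.

First, any j ≥ 1 of them cover at least j+1 vertices. Otherwise, deleting their union removes at most j vertices and at least j bicliques, contradicting the minimality of W. This excludes singletons and cycles of 2-element sets.

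Second, suppose xᵢ ⊆ xⱼ with i ≠ j. Replace the two bicliques by xᵢ×(yᵢ∪yⱼ) and (xⱼ∖xᵢ)×yⱼ. This decreases N or ∑|xᵢ|, a contradiction.

Since ∑|xᵢ|² ≤ ∑|xᵢ||yᵢ| ≤ m², we have ∑|xᵢ| ≤ m^{3/2}. There are 2^{O(m^{3/2} log m)} such templates on W.

Take k = ⌈κ log n + ω⌉, where ω = C√(log n) log log n. There are at most nᵐ choices of W. By Theorem 3, the probability that some W of size m occurs has logarithm at most

$$-\frac{\omega m}{\kappa}-\min_{k'\ge k}\Big[\frac{m(k'-k)}\kappa+\frac{(m/2-k')_+^2}{4000}\Big]+O(m^{3/2}\log m),$$

where k′ stands for m−N.

For k ≤ m ≤ 8k, this is at most −m if C is a large constant. For m > 8k, the minimum is Ω(m²), as one sees by treating k′ ≤ m/4 and k′ > m/4 separately. So the expression is again at most −m for large n. Summing over m ≥ k shows that bp(G) > n−k whp. ∎

## 4. Setting up the count

We use three standard inequalities, with H denoting entropy.

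- **Gibbs.** H(Y) + 𝔼 log f(Y) ≤ log ∑_y f(y) for positive f.
- **Shearer [5].** If each coordinate of a random vector lies in j of a family of subvectors, then j times its entropy is at most the sum of their entropies.
- **Finner [7].** If each variable occurs in exactly two of the nonnegative functions f_B, then ∑∏_B f_B ≤ ∏_B (∑f_B²)^{1/2}. Each sum on the right is over the variables of f_B.

Fix the constants

$$t=1/\kappa=0.351313\ldots,\qquad \theta=1-2t=0.297373\ldots,\qquad \varepsilon=3t-1=0.053940\ldots,$$

$$\gamma=1.275,\qquad \rho=0.42 .$$

### 4.1 The structure of the template

Truncate each set with more than three elements to a 3-subset. Call a vertex *heavy* if it lies in more than √m of the resulting sets. There are at most 3√m heavy vertices. Discard every set containing one.

The remaining sets are the *edges* of a forest F and g *triples*, possibly repeated. No triple contains an edge. Let h_v be the number of triples containing v.

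The forest F has a maximum matching that covers every vertex of degree at least two. To find one, root each tree and work downwards, matching every uncovered vertex that has a child to one of its children. Then enlarge the matching along augmenting paths, which keeps covered vertices covered.

We use the following terms.

- A *single* is an isolated vertex of F.
- A *pair* is an edge of the matching.
- A *pendant* is any other vertex. It is a leaf whose neighbour lies in a pair.
- A *cluster* S is a pair {c,c′} together with its pendants. Since the matching is maximum, the pendants are all adjacent to the same vertex, which we call c.
- A *link* is an edge of F between different clusters. Both of its ends lie in pairs.

For a cluster S, let r be its number of pendants. Let d₁ and d₂ count the links at c and c′, and put d = d₁+d₂.

Suppose there are a singles, b clusters, s pendants and e links. Since F is a forest,

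$$m=a+2b+s,\qquad e\le b,\qquad \sum_S r=s,\qquad \sum_S d=2e.$$

The *parts* of W are its singles and clusters. The *atoms* are its singles, pendants and pairs. Every triple meets three different atoms.

### 4.2 Configurations

Fix an order of the clusters. Number the sets in this order: pairs, then pendant edges cluster by cluster, then links, then triples, then discarded sets.

For each graph built on X, choose a representation with (|y₁|,|y₂|,…) lexicographically largest. Then xᵢ ⊄ yⱼ for i < j. Otherwise we could replace yᵢ by yᵢ∪xⱼ and yⱼ by yⱼ∖xᵢ, using the original, untruncated sets.

A representation is determined by its *tiles* (i,v), where v ∈ yᵢ. Call an unordered pair of vertices a *cell*. From now on xᵢ denotes the truncated set, and the tile (i,v) *covers* the cells of xᵢ×{v}.

A tile is *exceptional* if xᵢ was discarded or meets the part containing v. A representation has O(m^{3/2}) exceptional tiles. Indeed, tiles of discarded sets cover distinct cells at heavy vertices, and every part has at most √m+1 vertices. So there are 2^{O(m^{3/2} log m)} choices for the exceptional tiles.

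Define a *configuration* to be a set of nonexceptional tiles that covers no cell twice and satisfies the following rule.

> **(R)** If xᵢ = {u,v} is an edge and i < j, then (j,u) and (j,v) are not both present.

Take a uniformly random configuration. Let ξ be its set of triple tiles and π its set of edge tiles. Then

$$\log Z(X)\le H(\xi)+H(\pi\mid\xi)+O(m^{3/2}\log m).\tag{2}$$

### 4.3 Triple tiles

For an atom A, let ξ_A consist of the tiles (i,v) ∈ ξ with v ∈ A. Let ξ_{AB} consist of those that also have xᵢ∩B ≠ ∅.

Every triple tile involves four different atoms. Two applications of Shearer's inequality give

$$4H(\xi)\le\sum_A\Big[H(\xi_A)+\sum_BH(\xi_{BA}\mid\xi_{AB})\Big],\qquad 3H(\xi_A)\le\sum_BH(\xi_{AB}).$$

Hence

$$H(\xi)\le\sum_{\{A,B\}}J(A,B),\tag{3}$$

where the sum is over atoms in different parts, and

$$12J(A,B)=H(\xi_{AB})+3H(\xi_{BA}\mid\xi_{AB})+H(\xi_{BA})+3H(\xi_{AB}\mid\xi_{BA}).$$

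By subadditivity,

$$J(A,B)=\tfrac12H(\xi_{AB},\xi_{BA})-\tfrac16\big(H(\xi_{AB})+H(\xi_{BA})\big)\le\tfrac13H(\xi_{AB},\xi_{BA}).\tag{4}$$

The variable (ξ_{AB},ξ_{BA}) records which triple tile, if any, covers each cell of A×B. At most w = h_u+h_v triple tiles can cover the cell {u,v}. Call w the *load* of the cell. Call the cell *blocked* if ξ covers it.

### 4.4 Edge tiles

Partition the cells that edge tiles can cover into *blocks*. For a single u and a cluster S, use the block u×S. For clusters S < S′ with pairs P and P′, use:

- the block P×P′;
- a block l′×S for each pendant l′ of S′;
- a block l×P′ for each pendant l of S.

An edge tile covers two cells. It is either *internal* to one block or *crossing* between two blocks.

Fix ξ. For a set η of crossing tiles meeting a block B, let f_B(η) count the sets of internal tiles which, together with η, satisfy (R), avoid the blocked cells of B, and cover no cell of B twice. Put Φ_B = ∑_η f_B(η)². Finner's inequality gives

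$$H(\pi\mid\xi)\le\tfrac12\sum_B\mathbb E\log\Phi_B.\tag{5}$$

For two different parts, define their *cost* as the sum of the terms of (3) and (5) between them, minus (w/3) log γ for each cell between them, where w is its load. The total load is at most 3mg. Therefore

$$\log Z(X)\le mg\log\gamma+\sum\text{costs}+O(m^{3/2}\log m).\tag{6}$$

## 5. Local estimates

Several estimates compare an explicit sequence with a geometric one. It suffices to check values until the consecutive ratios stay below the common ratio. A polynomial of degree j with nonnegative coefficients grows by a factor of at most (1+1/z)ʲ from z to z+1.

### 5.1 Two clusters

**Lemma 4.** Suppose j cells of B are blocked. Primed parameters refer to S′, and l′ is a pendant of S′.

(a) If B = P×P′, then Φ_B ≤ 36 · 1.51^{r+d+r′+d′} ρʲ.

(b) If B = l′×S, so that S < S′, then Φ_B ≤ 6.5 · 3ʳ · 1.31ᵈ ρʲ.

(c) If B = l′×P, then Φ_B ≤ 6.5 · 1.31^{r+d} ρʲ.

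*Proof.* (a) The four cells and four internal tiles form a 4-cycle. The crossing tiles come from σ ≤ r+d+r′+d′ edges of F. Each such edge offers one tile on each diagonal of the cycle. By (R), at most one of these two tiles is used.

First let j = 0.

- If η is empty, then f_B = 6. The cycle has seven matchings, and (R) excludes one.
- One cell can be covered in 2σ ways, with f_B = 3.
- Two adjacent cells can be covered in σ(σ−1) ways, with f_B = 2.
- In all other cases f_B ≤ 1. For σ ≥ 2, the numbers of ways to cover exactly a diagonal, three cells, or four cells are at most σ²/2, σ²(σ−2)/2 and σ²(σ−2)²/16.

Thus Φ_B = 36 for σ = 0 and Φ_B = 54 for σ = 1. For σ ≥ 2,

$$\Phi_B\le36+14\sigma+\tfrac{15}4\sigma^2+\tfrac14\sigma^3+\tfrac1{16}\sigma^4.$$

| σ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| polynomial, at most | 82 | 123.6 | 184 | 271 | 390 | 554 | 772 | 1059 | 1426 |
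| 36·1.51^σ, at least | 82 | 123.9 | 187 | 282 | 426 | 644 | 973 | 1469 | 2218 |

Since 1.1⁴ < 1.51, this proves the case j = 0.

For j = 1, the unblocked cells form a path. If its ends have v₁ and v₂ crossing tiles and its middle has v₀, then v₁+v₂ = σ and v₀ ≤ σ. Ignoring (R),

$$\Phi_B\le 9+4\sigma+v_1v_2+v_0(1+v_1)(1+v_2)\le(1+\sigma)(1+\sigma/2)^2+8+3\sigma.$$

For σ = 0,…,7 the last expression is 9, 15.5, 26, 42, 65, 96.5, 138, 191. It is therefore always at most 15.12·1.51^σ.

For j = 2, 3, 4 use, respectively,

$$(1+\sigma)^2+3\le6.35\cdot1.51^\sigma,\qquad 1+\sigma\le2.66\cdot1.51^\sigma,\qquad 1\le36\rho^4.$$

(b) Identify B with the star S. The pendant edge of l′ supplies one crossing tile at every cell; call these *rungs*. Links supply at most d₁ more crossing tiles at c, and at most d₂ more at c′. Since S < S′, rule (R) forbids rungs at adjacent cells.

First let j = 0. The centre c takes a link tile, a rung, or neither. Thus

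$$\begin{aligned}\Phi_B&\le d_12^r(d_2+2)+(d_2+1)+\sum_q\binom rq\big[(q+2)^2+(d_2+1)(q+1)^2\big]\\&=2^r\Big[(d_2+2)\Big(d_1+\frac{(r+1)(r+4)}4\Big)+r+3\Big]+d_2+1.\end{aligned}$$

As a function of either dᵢ, this has the form A(dᵢ+2)+A′ with A, A′ ≥ 0. So increasing dᵢ ≥ 2 by one multiplies it by at most 5/4. Increasing r ≥ 3 by one multiplies it by at most 20/7 < 3.

It remains to check r ≤ 3 and d₁,d₂ ≤ 2. The maxima are as follows, and each is at most 6.5·3ʳ·1.31ᵈ.

| | d=0 | d=1 | d=2 | d=3 | d=4 |
|---|---|---|---|---|---|
| r=0 | 6 | 8 | 11 | 14 | 18 |
| r=1 | 19 | 25 | 31 | 39 | 47 |
| r=2 | 57 | 76 | 95 | 111 | 127 |
| r=3 | 161 | 218 | 275 | 307 | 339 |

Each blocked pendant reduces r by one, which gains a factor 1/3 < ρ. So assume that no pendant is blocked.

- If only c is blocked, then Φ_B ≤ 2ʳ(d+2). This suffices because d+2 ≤ 6.5ρ·1.31ᵈ.
- If only c′ is blocked and r = 0, the same estimate applies.
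- If only c′ is blocked and r ≥ 1, we get the unblocked case with parameters (r−1,d₁,0).
- If both are blocked, then Φ_B ≤ 2ʳ. This suffices because 6.5ρ² > 1.

(c) This is the computation in (b) with no pendants and with d₁ replaced by d₁+r. Rule (R) applies because pairs precede pendant edges. ∎

Write each bound of Lemma 4 as Φ̂_B ρʲ. Split the entropy in (4) into individual cells. By Gibbs's inequality, a cell of load w, together with its factor ρ, contributes at most

$$\tfrac13\log(1+w\rho^{3/2})\le\tfrac w3\log\gamma,$$

because ρ^{3/2} < 0.275. Hence

$$\mathrm{cost}(S,S')\le\tfrac12\sum_{B\subseteq S\times S'}\log\hat\Phi_B.\tag{7}$$

### 5.2 Two singles

For a single u, put

$$\psi_u=\begin{cases}1&\text{if }h_u=0,\\ 1/4&\text{if }h_u=1,\\ -1/15&\text{if }h_u\ge2.\end{cases}$$

**Lemma 5.** For singles u and v, cost(u,v) ≤ θ(1−ψ_uψ_v).

*Proof.* Let w = h_u+h_v. By (4), 8^{cost} ≤ (1+w)γ^{−w}. For w = 0,…,5 this is at most

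$$1,\quad1.569,\quad1.846,\quad1.930,\quad1.893,\quad1.781,$$

and it decreases thereafter. Since 8^{3θ/4} > 1.59 and 8^{16θ/15} > 1.933, the lemma holds if h_u = 0 or h_v = 0.

Otherwise ψ_uψ_v ≤ 1/16. It then suffices to prove 8^{cost} ≤ 1.785, since 8^{15θ/16} > 1.785. Up to symmetry, only (h_u,h_v) = (1,1), (1,2), (1,3), (2,2) remain.

Put Y = ξ_{uv} and Y′ = ξ_{vu}. They have at most h_v and h_u nonempty values respectively, and they are never both nonempty. Let λ = 2/3. Applying Gibbs's inequality first to Y′ given Y, and then to Y, gives

$$H(Y)+3H(Y'\mid Y)+3\big(\Pr[Y'\ne\emptyset]-\Pr[Y\ne\emptyset]\big)\log\lambda\le\log\big((1+\lambda h_u)^3+\lambda^{-3}h_v\big).$$

Add the same inequality with u and v exchanged. The probabilities cancel, so

$$2^{12J(u,v)}\le\big((1+\lambda h_u)^3+\lambda^{-3}h_v\big)\big((1+\lambda h_v)^3+\lambda^{-3}h_u\big).$$

In the four cases, the right side is at most 64.1, 183, 448.2 and 378.5. So 8^{cost} is at most 1.741, 1.775, 1.742 and 1.670. ∎

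### 5.3 A single and a cluster

**Lemma 6.** For a single u and a cluster S,

$$\mathrm{cost}(u,S)\le 1-\varepsilon+(1-t)r+td/2+\psi_u(\varepsilon+d/20).$$

*Proof.* Identify the block u×S with S. Its only crossing tiles come from links. If q pendants are unblocked, then Φ is at most:

- (q+2)² + d₂(q+1)² + d₁(1+d₂), if neither c nor c′ is blocked;
- 1+d₂, if only c is blocked;
- (q+1)² + d₁, if only c′ is blocked;
- 1, if both are blocked.

Put ζ = 2.457. From q = 1 onwards, these expressions grow by factors of at most 9/4 < ζ. They are therefore at most ζ^q times A₀, A₁, A₂ and 1 respectively, where

$$A_0=\max\Big\{4+d+d_1d_2,\ \frac{9+4d+d_1(d_2-3)}\zeta\Big\},\quad A_1=1+d_2,\quad A_2=\max\Big\{1+d_1,\ \frac{4+d_1}\zeta\Big\}.$$

Apply (4) and Gibbs's inequality to each atom of S. A pendant cell of load w contributes at most

$$\tfrac13\log(\zeta^{3/2}+w)\le 1-t+\tfrac w3\log\gamma,$$

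because ½ log ζ < 1−t and ζ^{−3/2} < 0.275.

Write h = h_u and ψ = ψ_u, and let w₁,w₂ ≥ h be the loads at c and c′. The pair contributes at most ⅓ log Θ, where

$$\Theta=A_0^{3/2}+w_1A_1^{3/2}+w_2A_2^{3/2}+w_1w_2-h .$$

The term −h comes from (R): a triple through u cannot supply both blocking tiles. It remains to prove

$$\Theta\le K\mu^d\gamma^{w_1+w_2},\qquad\text{where } K=8^{1-(1-\psi)\varepsilon},\quad \mu=8^{t/2+\psi/20}.\tag{8}$$

For h = 0, h = 1 and h ≥ 2, the constants (K,μ) are at least (8, 1.598), (7.354, 1.478) and (7.097, 1.43).

We have A₀ ≤ 13/ζ for d = 1, and A₀ ≤ 4+d+d²/4 otherwise. To see this, bound d₁(d₂−3) by 0 when d ≤ 3, and by d²/4 when d ≥ 4. Also

$$A_1^{3/2}+A_2^{3/2}\le(1+d)^{3/2}+2.08,$$

and max(A₁,A₂) ≤ 1+d for d ≥ 2. This gives the following upper bounds.

| d | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| U_d ≥ A₀^{3/2} | 8 | 12.18 | 18.53 | 28.14 | 41.57 | 59.56 |
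| V_d ≥ A₁^{3/2}+A₂^{3/2} | 3.08 | 4.91 | 7.28 | 10.08 | 13.27 | 16.78 |
| M_d ≥ max(A₁,A₂)^{3/2} | 2.08 | 2.91 | 5.20 | 8 | 11.19 | 14.70 |

From d = 5 onwards, the general bounds grow by factors below 1.4. Consequently, for all d,

$$\begin{aligned}U_d&\le8\cdot1.598^d,&M_d&\le2.2\cdot1.598^d,\\ U_d+V_d&\le11.95\cdot1.478^d,&M_d+1&\le3.28\cdot1.478^d,\\ U_d+2V_d+4&\le18.75\cdot1.43^d,&M_d+2&\le5.15\cdot1.43^d.\end{aligned}$$

Put T_w = Kμᵈγ^{2w}. We claim that, for every w ≥ h,

$$U_d+wV_d+w^2-h\le T_w,\qquad M_d+w\le0.275\,T_w.\tag{9}$$

The three displayed lines prove this for w = 0, 1, 2. For h = 0 and w = 1, we use T₁ ≥ 13·1.598ᵈ ≥ 1+11.95·1.478ᵈ.

The third line gives (9) at w = 2 for every h, so we can continue by induction. Passing from w ≥ 2 to w+1 increases the first left side by

$$V_d+2w+1\le2(M_d+w)+1\le0.55T_w+1\le(\gamma^2-1)T_w.$$

The second left side increases by 1 ≤ 0.275(γ²−1)T_w. This proves (9).

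Finally, take w = min(w₁,w₂) and z = |w₁−w₂|. By (9), Θ ≤ T_w(1+0.275z) ≤ T_wγ^z, which is (8). ∎

## 6. Proof of Theorem 3

Put

$$m_0=2b+s,\qquad N_0=b+s+e,\qquad \Psi=\sum_{u\text{ single}}\psi_u,\qquad \phi=\varepsilon b+e/10.$$

We bound twice the sum of the costs. In doing so we add diagonal terms, all of which are nonnegative.

By Lemma 5, pairs of singles contribute at most θa² − θΨ².

We have 1−ε = 2θ+t and 1−t = θ+t. So by Lemma 6, singles and clusters contribute at most 2a(θm₀+tN₀) + 2Ψφ.

For pairs of clusters, use (7). The bound (6) holds for every order of the clusters, so we may average it over an order and its reverse. For a cluster S and a pendant l′ outside it, the block l′×S occurs in one order and l′×P in the other. After averaging, clusters contribute at most

$$Q=b^2\log6+b(s+2e)\log1.51+bs\log6.5+\tfrac12s^2\log3.93+2se\log1.31 .$$

Let N′ = N₀+g ≤ N be the number of undiscarded sets. Since −θΨ²+2Ψφ ≤ φ²/θ, inequality (6) gives

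$$2\log Z(X)\le\theta m^2+2tmN'-2(t-\log\gamma)mg-\Delta+O(m^{3/2}\log m),$$

where

$$\Delta=\theta m_0^2+2tm_0N_0-Q-\phi^2/\theta .$$

This is a quadratic form in b, s and e, with the following coefficients.

| term | coefficient | value |
|---|---|---|
| b² | 1+β−4t−ε²/θ | 0 |
| bs | 4−2t−log 9.815 | > 0.002 |
| s² | 1−½ log 3.93 | > 0.0127 |
| be | 4t−2 log 1.51−ε/(5θ) | > 0.1798 |
| e² | −1/(100θ) | > −0.0337 |
| se | 2t−2 log 1.31 | > −0.0766 |

The first coefficient vanishes exactly because β(1−2t) = t². This is the equation defining κ.

Since b ≥ e,

$$\Delta\ge0.0127s^2-0.0766se+0.146e^2\ge0.001(s+e)^2.$$

The last step holds because 0.0786² < 4·0.0117·0.145.

Also t − log γ > 0.0008 and m ≥ g. Hence

$$\Delta+2(t-\log\gamma)mg\ge0.0005(s+e+g)^2\ge0.0005(N'-m/2)_+^2,$$

using s+e+g = N′−b and b ≤ m/2.

Finally, θm²+2tmN′ = m²−2m(m−N′)/κ. This proves the asserted bound with N′ in place of N. That bound is increasing in N on [0,m], so Theorem 3 follows. This also completes the proof of Theorem 1. ∎

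## 7. Proof of Theorem 2

Whp G has diameter two, and we assume this throughout. Its distance matrix is then congruent modulo 2 to its adjacency matrix A.

### 7.1 The lower bound

Regard A as a uniformly random alternating form on 𝔽₂ⁿ, and identify sets with their indicator vectors.

A *record* is a list (x₁,…,x_N; y₁,…,y_j) of nonempty vertex sets, with 0 ≤ j ≤ N < n. Its *weight* is w = n+∑|xᵢ|+∑|yᵢ|. There are at most (n+2)^{3w} records of weight w.

Say that A *fits* the record if the form

$$A+\sum_{i\le j}(x_iy_i^{\mathsf T}+y_ix_i^{\mathsf T})$$

vanishes on the subspace orthogonal to x_{j+1},…,x_N. With k = n−N, this subspace has dimension at least k+j. The restriction of A to a fixed subspace is a uniform alternating form. So the probability of fitting is at most $2^{-\binom{k+j}2}$.

By a union bound, whp every record that fits satisfies $\binom{k+j}2<4w\log(n+2)$. Put Λ = 9 log(n+2). Then every such record satisfies (k+j)² ≤ Λw.

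Now take a partition of the distance multigraph into N = n−k < n bicliques xᵢ×yᵢ. Label them so that |xᵢ| ≤ |yᵢ| and |y₁| ≤ … ≤ |y_N|. Put σ = n+∑|xᵢ|. For each j, the matrix A fits the corresponding record. Therefore

$$(k+j)^2\le\Lambda\Big(\sigma+\sum_{i\le j}|y_i|\Big)\qquad(0\le j\le N).\tag{10}$$

Let J = ⌈√(2Λσ)⌉. The case j = 0 gives k ≤ J. For j ≥ J, inequality (10) gives j²/2 ≤ Λj|y_j|, so |y_j| ≥ J/(2Λ).

We also have ∑|xᵢ|² ≤ ∑|xᵢ||yᵢ| ≤ n². Use Cauchy–Schwarz for i ≤ J, and the lower bound on |yᵢ| for i > J. This gives

$$\sigma\le n+n\sqrt J+2\Lambda n^2/J.$$

Hence

$$J^2\le8\Lambda\sigma\le16\Lambda n\sqrt J+16\Lambda^2n^2/J.$$

It follows that k ≤ J = O((n log n)^{2/3}). ∎

### 7.2 The upper bound

Put L = log n and ℓ = L−L^{2/3}. Take b = ⌊4ℓ/(1+β)⌋ pairs Pᵢ = {uᵢ,uᵢ′}. Divide them into O(√L) groups, each containing at most √L pairs. We seek an induced subgraph on such a set W in which:

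- each uᵢuᵢ′ is an edge;
- for i ≠ j in the same group, the edges between Pᵢ and Pⱼ are exactly uᵢuⱼ and uᵢ′uⱼ′;
- for i and j in different groups, the non-edges between Pᵢ and Pⱼ form one of the six patterns of Section 2.

Estimate (1) holds with x = 0 and an additional term O(|I|√L) for the conditions within groups. Since y ≤ 4ℓ/(1+β), it gives log R(I) ≤ (ℓ+O(√L))|I|. The second moment argument of Section 2 therefore finds W whp.

For each group, use the biclique between its unprimed and primed vertices. What remains of the distance multigraph between two pairs is one copy of Pᵢ×Pⱼ plus one of the six patterns. The pattern can be assigned to the biclique with side Pᵢ or to the one with side Pⱼ. Assign the complete copy to the other. Thus b+O(√L) bicliques realize all distances inside W.

We finish as in [3]. Add the biclique W×(V∖W), and order V∖W. For each z outside W, add a star from z to all its non-neighbours and to its earlier neighbours outside W. All distances are now realized, so

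$$N_2(G)\le n-b+O(\sqrt L)=n-\Big(\frac4{\log(8/3)}-o(1)\Big)\log n.$$

Since 4/log(8/3) = 2.826…, this proves Theorem 2. ∎
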